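\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calz}{\mathcal{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Local and global identifiability of compartment models]{Local and global identifiability results for linear compartment models with removed leaks and known rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meshkat, Sullivant, and Eisenberg proved that an identifiable cycle model becomes generically locally identifiable when all leaks but one are removed. We strengthen this theorem in two directions. First, we determine exactly which combinations of removing leaks, fixing rates, and adding inputs or outputs give an identifiable model. The criterion can be checked on the graph in polynomial time, and it extends, under a condition on traps, to graphs that are not strongly connected. Second, we study global identifiability. For inductively strongly connected graphs, we show that the one-leak model is generically globally identifiable if and only if the graph is a catenary with its input and output at one end, and we give an exponential lower bound on the number of positive solutions that can occur. We illustrate the results on models from toxicology and cell biology.

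\noindent\textit{Keywords:} Identifiability, Linear compartment models, Global identifiability, Known rate constants
\end{abstract}

\maketitle

\section{Introduction}

An ODE model is \textit{structurally identifiable} if exact input-output data determine its parameters. It is \textit{globally} identifiable if the data determine them uniquely, and \textit{locally} identifiable if the data leave finitely many possibilities. A modeler who meets an unidentifiable model can delete some parameters, take the values of others from separate experiments, or add inputs and outputs. Each of these steps has a cost, so it is useful to know in advance which of them will succeed.

We study this problem for linear compartment models. Such a model $(G,In,Out,Leak)$ consists of a directed graph $G=(V,E)$, whose edges carry exchange rates, together with sets of input, output, and leak compartments. Meshkat, Sullivant, and Eisenberg \cite{MSE} call it an \textit{identifiable cycle model} if:
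\begin{enumerate}
\item $G$ is strongly connected,
\item $In=Out=\{1\}$,
\item $Leak=V$,
\item the coefficients of the input-output equation have an image of dimension $|E|+1$.
\end{enumerate}
Their main theorem says that such a model becomes generically locally identifiable if just one leak is kept. They reach the same conclusion if inputs and outputs are added and $Leak\subseteq In\cup Out$. These conditions are sufficient but not necessary, and the conclusion is local. This leaves the following question.

\begin{ques}\label{q:main}
Exactly which ways of removing leaks, fixing rates, and adding inputs or outputs make the model identifiable? When is the result globally identifiable?
\end{ques}

Condition (4) says that, locally, the only ambiguity is a rescaling of the compartments that are neither inputs nor outputs. This property makes sense for any graph and any inputs and outputs, and we call it being \textit{identifiable up to scaling} (Definition \ref{def:scaling}). It is preserved when inputs or outputs are added. A \textit{trap} is a strongly connected component with no leak and no outgoing edge. We call a trap \textit{large} if it has at least three compartments and none of them is both an input and an output.

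\begin{thm}\label{thm:local}
Let $G$ be a directed graph in which every compartment has a path to an output, and let $(G,In,Out,V)$ be identifiable up to scaling. Form a model $M$ by removing any set of leaks and declaring any set of rates known, and assume that $M$ has at most two large traps. Then $M$ is generically locally identifiable if and only if the following holds.

One can choose at most one outgoing edge at each compartment that has no unknown leak, so that the chosen edges and the edges of known rate, with directions ignored, connect every compartment to an input or an output.
\end{thm}

A strongly connected model has at most one trap, so Theorem \ref{thm:local} completely answers the first part of Question \ref{q:main} for identifiable cycle models. The proof also gives the dimension of the set of solutions, the individually identifiable parameters, and all minimal ways to reach identifiability.

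The main class of identifiable cycle models in \cite{MSE} comes from the \textit{inductively strongly connected} graphs with $n$ vertices and $2n-2$ edges \cite{MS}. The vertices of such a graph can be numbered $1,\ldots,n$ so that each $k\ge2$ is joined to the earlier vertices by exactly two edges, $p(k)\to k$ and $k\to q(k)$. For this class we determine when the theorem of \cite{MSE} holds globally.

\begin{thm}\label{thm:global}
Let $G$ be such a graph, let $t$ be the number of $k\geq 2$ with $(p(k),q(k))\ne(k-1,k-1)$, and let $\ell\in V$. The model $(G,\{1\},\{1\},\{\ell\})$ is generically globally identifiable if and only if $t=0$, that is, $G$ is the catenary graph $1\rightleftarrows2\rightleftarrows\cdots\rightleftarrows n$. Moreover, there is a nonempty open set of input-output equations each of which comes from at least $2^{\lceil t/2\rceil}$ positive parameter vectors.
\end{thm}

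The closest earlier extension of \cite{MSE} is due to Bortner and Meshkat \cite{BM}. They allow inputs and outputs in different compartments, weaken strong connectivity to strong input-output connectivity in the case of one output, and prove a converse. Their identifiable models have $Leak=In\cup Out$. Gross et al.\ \cite{GHMS} treat the removal of the last leak. The identifiable leak sets have been classified for directed cycles \cite{Ahmed} and for bidirectional trees with one input and one output \cite{BGMSS}. Vicini et al.\ \cite{Vicini} allow known rates in mammillary and catenary models. Garcia Puente et al.\ \cite{GGMS} choose inputs and outputs using a matroid computed from the Jacobian. In our setting, Theorem \ref{thm:dimension} reads this information from the graph. Identifiability degrees are known for special families such as catenary and mammillary models \cite{Cobelli,GMS}, and the global identifiability of the catenary model is classical. The new content of Theorem \ref{thm:global} is the converse and the lower bound. Questions of both kinds are raised in the survey \cite{Survey}.

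Our tools have earlier sources. Similarity transformations of compartment models go back to Berman and Schoenfeld \cite{BS}, and Baaijens and Draisma \cite{BD} described the kernel of the Jacobian by commutators. The rescaling in Lemma \ref{lem:transfer} is a Doob $h$-transform. The passage from a generic rank to a choice of edges is a standard device in matroid theory \cite{Lovasz}.

The paper is arranged as follows. Section \ref{sec:models} introduces the models, and Section \ref{sec:ident} defines identifiability. Section \ref{sec:leaks} shows that identifiability up to scaling survives the removal of leaks. Section \ref{sec:known} proves Theorem \ref{thm:local}. Section \ref{sec:global} describes the positive solutions and proves Theorem \ref{thm:global}. Section \ref{sec:examples} revisits two biological models.

\section{Linear Compartment Models and Their Input-Output Behavior}\label{sec:models}

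Let $V=\{1,\ldots,n\}$, and let $\Theta$ be the space of real $n\times n$ matrices $A=(a_{ij})$ with $a_{ij}=0$ whenever $i\ne j$ and $j\to i$ is not an edge. The \textit{exchange rate} of an edge $j\to i$ is $a_{ij}$, and the \textit{leak rate} of compartment $k$ is $a_{0k}=-\sum_{i=1}^n a_{ik}$. The model $(G,In,Out,Leak)$ has parameter space
$$\Theta_{Leak}=\{A\in\Theta: a_{0k}=0\text{ for }k\notin Leak\}$$
and equations
$$\dot x=Ax+Bu,\qquad y=Cx.$$
Here $B$ consists of the columns of the identity matrix indexed by $In$, and $C$ of the rows indexed by $Out$. We call the elements of $T=In\cup Out$ \textit{terminals}. We assume throughout that every compartment has a path to an output, since the outflows of any other compartment have no effect on $y$.

Let $\Theta^+\subseteq\Theta$ be the set of matrices whose exchange rates are all positive. Let $P_{Leak}$ be the set of matrices in $\Theta^+\cap\Theta_{Leak}$ with $a_{0k}>0$ for all $k\in Leak$. These are the \textit{positive parameter vectors}. If $A\in\Theta^+$ and $\lambda$ exceeds the real parts of the eigenvalues of $A$, then $(\lambda I-A)^{-1}=\int_0^\infty e^{\tau(A-\lambda I)}d\tau$ is nonnegative, and its $(i,j)$ entry is positive whenever $j$ has a path to $i$. If $G$ is strongly connected, the eigenvalue of $A\in\Theta^+$ with largest real part is real. This \textit{Perron root} has positive left and right eigenvectors, and no other eigenvalue has a nonnegative eigenvector.

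The matrix $A$ is \textit{observable} if the rows of $C,CA,\ldots,CA^{n-1}$ span $\rr^n$. Equivalently, no eigenvector of $A$ vanishes on $Out$.

\begin{lemma}\label{lem:obs}
For every set $Leak$, a generic $A\in\Theta_{Leak}$ is observable.
\end{lemma}

\begin{proof}
One example suffices. At each vertex outside $Out$, take the first edge of a shortest path to $Out$. Give these edges distinct positive rates, and set all other rates to zero. Suppose that $Ax=\lambda x$, where $x\neq0$ vanishes on $Out$. A vertex of the support of $x$ that receives no chosen edge from the support has diagonal entry $\lambda$. There is at most one such vertex, so the support is a path in the chosen forest. The equation $Ax=\lambda x$ then fails at the successor of the last vertex of this path.
\end{proof}

Two matrices are \textit{equivalent} if they produce the same set of pairs $(u,y)$ as the input and the initial state vary. Put
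$$\fh=\{X\in\rr^{n\times n}: CX=0,\ XB=0\}.$$
Thus $\fh$ consists of the matrices whose output rows and input columns vanish. We include a proof of the following standard fact.

\begin{lemma}\label{lem:similar}
An observable matrix $A$ is equivalent to an $n\times n$ matrix $A'$ if and only if $A'=SAS^{-1}$ for some $S$ with $S-I\in\fh$. The matrix $S$ is unique.
\end{lemma}

\begin{proof}
Such an $S$ gives an equivalence through $x\mapsto Sx$. Conversely, the outputs with $u=0$ form a space of dimension $n$. Hence an equivalent $A'$ is observable, and there is a unique invertible $S$ with $Ce^{\tau A}=Ce^{\tau A'}S$. This identity is equivalent to $CS=C$ and $SA=A'S$. If $u$ and $y$ vanish near time $0$, then both initial states are zero. So the impulse responses agree, and this gives $SB=B$.
\end{proof}

\section{Identifiability and Identifiability up to Scaling}\label{sec:ident}

We allow a model $M$ to have known rates, whose values are taken to be generic. Let $F\subseteq E$ be the set of edges of known rate, and let $U\subseteq Leak$ be the set of compartments with an unknown leak rate.

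\begin{defn}
The \textit{fiber} of $A\in\Theta_{Leak}$ is the set of matrices in $\Theta_{Leak}$ that are equivalent to $A$ and have the same known rates. Following \cite{GGMS}, we call its dimension at a generic $A$ the \textit{discrepancy} of $M$. The model is \textit{generically locally identifiable} if its discrepancy is zero, and \textit{generically globally identifiable} if the fiber of a generic $A$ is $\{A\}$.
\end{defn}

\begin{rmk}
In \cite{MSE} these notions are defined through the \textit{coefficient map} $c$. For a strongly connected model with an input, $c$ lists the coefficients of $\det(sI-A)$ and of $C\operatorname{adj}(sI-A)B$, and the two definitions agree. Indeed, a generic $A\in\Theta$ is controllable by Lemma \ref{lem:obs} for the reversed graph, and so is a generic $A\in\Theta_{Leak}$ by Lemma \ref{lem:transfer} below. By Kalman's theorem \cite{Kalman}, a controllable and observable system is determined by its transfer matrix, among systems of the same size, up to a change of basis. For other graphs, one equation per output can lose information \cite{PS}, which is why we use the full input-output behavior.
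\end{rmk}

For $A\in\Theta$, write $[X,A]=XA-AX$ and define
$$K(A)=\{X\in\fh:[X,A]\in\Theta\}.$$

\begin{prop}\label{prop:tangent}
For generic $A\in\Theta_{Leak}$, the discrepancy of $M$ is the dimension of the space of $X\in K(A)$ such that $[X,A]$ has zero entries on the edges of $F$ and zero column sums outside $U$.
\end{prop}

\begin{proof}
Choose $n$ generically independent rows among those of $C,CA,\ldots$, including the rows of $C$, and call the resulting matrix $\calo=\calo(A)$. Put $\gamma(A)=(\calo A\calo^{-1},\calo B)$. If $S-I\in\fh$, then $\calo(SAS^{-1})=\calo(A)S^{-1}$, so $\gamma$ is constant on equivalence classes. If $\gamma(A)=\gamma(A')$, then $S=\calo(A')^{-1}\calo(A)$ gives an equivalence. The generic fibers are therefore those of the rational map given by $\gamma$ and the known rates, and their dimension is that of the kernel of its differential.

For a tangent vector $\dot A$, put $X=-\calo^{-1}\dot\calo$. Then $CX=0$, and $\dot\gamma=0$ says that $\dot A=[X,A]$ and $XB=0$. Conversely, invariance shows that $\dot\gamma=0$ in every direction $[X,A]$ with $X\in\fh$. Finally, $X\mapsto[X,A]$ is injective on $\fh$, because $[X,A]=0$ implies $CA^kX=CXA^k=0$ for all $k$.
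\end{proof}

The space $K(A)$ always contains the diagonal matrices that vanish on $T$.

\begin{defn}\label{def:scaling}
The model $(G,In,Out,V)$ is \textit{identifiable up to scaling} if $K(A)$ consists of diagonal matrices for generic $A\in\Theta$. Equivalently, its discrepancy with no known rates is $n-|T|$. It is \textit{globally identifiable up to scaling} if, for generic $A\in\Theta$, every invertible $S$ with $S-I\in\fh$ and $SAS^{-1}\in\Theta$ is diagonal.
\end{defn}

Since $\dim\Theta=|E|+n$, every identifiable cycle model is identifiable up to scaling. Adding an input or an output shrinks $\fh$, so it preserves both properties.

\section{Removing leaks}\label{sec:leaks}

Definition \ref{def:scaling} concerns a generic point of $\Theta$, and the subspace $\Theta_{Leak}$ might consist entirely of exceptional points. The goal of this section is to rule this out.

\begin{prop}\label{prop:leaks}
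Let $(G,In,Out,V)$ be identifiable up to scaling, and let $(G,In,Out,Leak)$ have at most two large traps. Then $K(A)$ consists of diagonal matrices for generic $A\in\Theta_{Leak}$.
\end{prop}

Let $Q_1,\ldots,Q_m$ be the traps, and let $W$ be the set of remaining vertices. We write $A_{I,J}$ for a submatrix of $A$, and $A_I=A_{I,I}$. Each trap $Q_i$ contains an output $o_i$, which we take to be an input as well if possible. Put $Q_i'=Q_i\setminus\{o_i\}$ and
$$r_i(\lambda)=\lambda-A_{o_i,Q_i'}(\lambda I-A_{Q_i'})^{-1}A_{Q_i',o_i}.$$
Then
\begin{equation}\label{eq:schur}
\det(\lambda I-A_{Q_i})=(r_i(\lambda)-a_{o_io_i})\det(\lambda I-A_{Q_i'}).
\end{equation}
Let $\calz\subseteq\Theta$ be the family obtained by choosing $\lambda$ and all entries other than the $a_{o_io_i}$ freely, and setting $a_{o_io_i}=r_i(\lambda)$ for each $i$. In this family the traps have a common eigenvalue. Since $r_i(\lambda)=\lambda+O(1/\lambda)$ is not constant, $\calz$ is Zariski dense in $\Theta$ when $m\le1$.

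\begin{lemma}\label{lem:transfer}
Let $\Omega\subseteq\Theta$ be Zariski open and invariant under the maps $A\mapsto D(A-\lambda I)D^{-1}$, where $D$ is positive diagonal and $\lambda\in\rr$. If $\Omega$ meets $\calz$, then $\Omega$ contains a generic point of $\Theta_{Leak}$.
\end{lemma}

\begin{proof}
The parameters of $\calz$ that give a point of $\Omega$ form a nonempty Zariski open set. So we may choose them with positive exchange rates and with $\lambda$ larger than the real parts of the eigenvalues of $A_W$ and of every $A_{Q_i'}$. The vector that equals $1$ at $o_i$ and $(\lambda I-A_{Q_i'})^{-1}A_{Q_i',o_i}$ on $Q_i'$ is a nonnegative eigenvector of $A_{Q_i}$ for $\lambda$. Hence $\lambda$ is the Perron root of $A_{Q_i}$. Let $w_{Q_i}$ be a positive left eigenvector, and complete these to a row vector $w$ by
$$w_W=\Big(\mathbf 1_{Leak}+\sum_i w_{Q_i}A_{Q_i,W}\Big)(\lambda I-A_W)^{-1},$$
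where $\mathbf 1_{Leak}$ is the indicator vector of $Leak\subseteq W$. Every vertex of $W$ has a path within $W$ to a leak or to a vertex with an edge into a trap. Therefore $w$ is positive.

By construction, $w(A-\lambda I)=-\mathbf 1_{Leak}$. For $D=\diag(w)$, the matrix $D(A-\lambda I)D^{-1}$ thus lies in $P_{Leak}$, and it also lies in $\Omega$. So $\Omega\cap\Theta_{Leak}$ is a nonempty Zariski open subset of $\Theta_{Leak}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:leaks}]
The set $\Omega$ of matrices $A$ for which $K(A)$ consists of diagonal matrices is Zariski open. It has the invariance required by Lemma \ref{lem:transfer}, because conjugation by $D$ preserves $\fh$ and $\Theta$. We must show that $\Omega$ meets $\calz$.

We first restrict the shape of $X\in K(A)$ for a generic member $A$ of $\calz$. Each pair $(A_W,A_{Q_j})$, taken alone, is generic. Hence $A_W$ and $A_{Q_j}$ have no common eigenvalue, and $A_{Q_j}$ is observable from $o_j$ by Lemma \ref{lem:obs}. No edge leaves a trap, so the $(W,Q_j)$ block of $[X,A]$ gives
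$$X_{W,Q_j}A_{Q_j}=A_WX_{W,Q_j},$$
and hence $X_{W,Q_j}=0$. For $i\ne j$, the $(Q_i,Q_j)$ block now gives
$$X_{Q_i,Q_j}A_{Q_j}=A_{Q_i}X_{Q_i,Q_j}.$$
The image of $X_{Q_i,Q_j}$ is thus invariant under $A_{Q_i}$. It vanishes at $o_i$, so it is zero by observability.

Let $\fh_0$ be the space of $X\in\fh$ that have zero diagonal and satisfy $X_{vw}=0$ whenever $w\in Q_j$ and $v\notin Q_j$ for some $j$. By the preceding paragraph, it is enough to show that the map
$$\fh_0\longrightarrow\rr^{n\times n}/\Theta,\qquad X\longmapsto[X,A],$$
is injective for a generic member of $\calz$. It is injective for generic $A\in\Theta$, so its matrix has a maximal minor $\Delta(A)$ that is a nonzero polynomial.

Row $o_i$ of $X$ is zero. The variable $a_{o_io_i}$ therefore occurs in $[X,A]$ only through the terms $X_{vo_i}a_{o_io_i}$ in the positions $(v,o_i)$ with $v\in Q_i'$. This gives
\begin{equation}\label{eq:degree}
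\deg_{a_{o_io_i}}\Delta\le|Q_i|-1.
\end{equation}
If $o_i\in In$, these terms vanish. If $|Q_i|\le2$, any such position belongs to an edge and disappears modulo $\Theta$. Hence $\Delta$ involves $a_{o_io_i}$ only when $Q_i$ is large. If at most one trap is large, it follows that $\Delta$ does not vanish identically on $\calz$.

Suppose that $Q_1$ and $Q_2$ are the large traps, with $|Q_1|\le|Q_2|$, and that $\Delta$ vanishes on $\calz$. This is an identity of rational functions, so it also holds for complex $\lambda$. Fix generic values for all entries except $a_{o_1o_1}$. Then $A_{Q_2}$ has $|Q_2|$ distinct eigenvalues. By Lemma \ref{lem:obs} for $Q_2$ and its reverse, its left and right eigenvectors are nonzero at $o_2$. At a simple eigenvalue $\lambda$, the adjugate of $\lambda I-A_{Q_2}$ is a nonzero multiple of the outer product of these eigenvectors. So $\lambda$ is not an eigenvalue of $A_{Q_2'}$, and \eqref{eq:schur} gives $r_2(\lambda)=a_{o_2o_2}$.

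The function $r_1$ is defined and takes distinct values at these eigenvalues. This is a generic condition, and it holds after a large multiple of $I$ is added to $A_{Q_2}$, since $r_1(\lambda)=\lambda+O(1/\lambda)$. Thus $\Delta$ has at least $|Q_2|$ roots as a polynomial in $a_{o_1o_1}$. By \eqref{eq:degree} it is the zero polynomial, which is a contradiction.
\end{proof}

\section{Obtaining identifiability with known rates, inputs, and outputs}\label{sec:known}

We now prove a quantitative form of Theorem \ref{thm:local}.

\begin{defn}
A \textit{selection} for $M$ is a spanning subgraph formed by the edges of $F$ together with at most one chosen outgoing edge at each vertex outside $U$. Let $\delta(M)$ be the minimum, over all selections, of the number of connected components that contain no terminal. Directions are ignored in forming components.
\end{defn}

To compute $\delta(M)$, identify the terminals to one vertex and contract $F$. One then needs a largest forest that uses at most one edge leaving each original vertex outside $U$, and no edge leaving a vertex of $U$. This is a matroid intersection problem, so it can be solved in polynomial time \cite{Edmonds}.

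\begin{thm}\label{thm:dimension}
The discrepancy of any model $M$ is at least $\delta(M)$. Under the hypotheses of Theorem \ref{thm:local}, it is equal to $\delta(M)$.
\end{thm}

The proof rests on the following linear system in $\xi\in\rr^n$:
\begin{equation}\label{eq:system}
\begin{aligned}
\xi_v&=0&&\text{for }v\in T,\\
\xi_i-\xi_j&=0&&\text{for }j\to i\in F,\\
\textstyle\sum_{j:\,k\to j\in E}a_{jk}(\xi_j-\xi_k)&=0&&\text{for }k\notin U.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:system}
For generic exchange rates, the solution space of \eqref{eq:system} has dimension $\delta(M)$.
\end{lemma}

\begin{proof}
Given a selection, set the rates of the chosen edges to $1$ and all other rates to $0$. The system then says that $\xi$ is constant on each component and zero on the components that contain a terminal. So the largest rank among these specializations is $n-\delta(M)$, and the generic rank is at least this large.

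Conversely, the row for a vertex $k\notin U$ is a linear combination of the vectors $e_j-e_k$ with $k\to j\in E$. Expanding by multilinearity, we see that each minor of the system is a linear combination of minors of these specializations. The generic rank is therefore at most $n-\delta(M)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dimension} and \ref{thm:local}]
For $X=\diag(\xi)$ we have $[X,A]_{ij}=a_{ij}(\xi_i-\xi_j)$. The diagonal matrices counted in Proposition \ref{prop:tangent} are thus exactly those for which $\xi$ solves \eqref{eq:system}. Lemma \ref{lem:system} gives the inequality. Under the hypotheses of Theorem \ref{thm:local}, Proposition \ref{prop:leaks} shows that no other matrices are counted, so equality holds. Theorem \ref{thm:local} is the statement that the discrepancy vanishes if and only if $\delta(M)=0$.
\end{proof}

When no exchange rate is known, the criterion can be stated in terms of paths. We allow paths of length zero.

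\begin{cor}\label{cor:paths}
Assume the hypotheses of Theorem \ref{thm:local}, and let $F=\emptyset$. Then the discrepancy is $|U|-\rho$, where $\rho$ is the largest number of vertex-disjoint directed paths from $T$ to $U$.
\end{cor}

\begin{proof}
In a selection, each vertex has at most one outgoing edge, and the vertices of $U$ have none. So these vertices lie in distinct components, each a tree directed toward its vertex of $U$. At most $\rho$ of these trees contain a terminal, whence $\delta(M)\ge|U|-\rho$.

Conversely, take $\rho$ disjoint paths, each stopped at its first vertex in $U$, and choose their edges. Let $Y$ be the union of $T$, $U$, and the vertex sets of these paths. At each vertex outside $Y$, choose the first edge of a shortest path to $Y$. Every component then contains a terminal or one of the $|U|-\rho$ unused vertices of $U$.
\end{proof}

For identifiable cycle models, the cases $|Leak|=1$ and $Leak\subseteq T$ are the two theorems of \cite{MSE} quoted in the introduction. We can also say how many changes an unidentifiable model needs. An \textit{operation} is one of four kinds: removing a leak, declaring a rate known, adding an input, or adding an output.

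\begin{cor}\label{cor:design}
Let $M$ be obtained from an identifiable cycle model by any sequence of operations.
\begin{enumerate}
\item The minimal sets of further operations that make $M$ generically locally identifiable are the bases of a matroid of rank $\delta(M)$. Each of the four kinds of operation contains a basis.
\item A rate is generically locally identifiable if and only if declaring it known does not change $\delta(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Each operation appends to \eqref{eq:system} one equation, which does not depend on the other operations performed. The resulting model is identifiable exactly when the appended linear forms span the dual of the solution space for $M$. This gives the matroid. Performing all operations of one kind gives $U=\emptyset$, $F=E$, or $T=V$, and in each case $\delta=0$. For (2), a rate is generically locally identifiable exactly when fixing it does not lower the dimension of the generic fiber.
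\end{proof}

In particular, an identifiable cycle model itself needs exactly $n-1$ operations, and the greedy algorithm finds a cheapest such set for any assignment of costs. The next example has a graph that is not strongly connected.

\begin{ex}
Take the edges $1\to2$, $1\to3$, and $2\rightleftarrows3$, with $In=\{3\}$ and $Out=\{2,3\}$, as in \cite{PS}. A matrix $X\in\fh$ can have nonzero entries only in positions $(1,1)$ and $(1,2)$. The $(1,3)$ entry of $[X,A]$ is $X_{12}a_{23}$, so the model with all leaks is identifiable up to scaling. By Theorem \ref{thm:local}, a model on this graph with these terminals is generically locally identifiable if and only if $1\notin U$ or one of $a_{21},a_{31}$ is known.
\end{ex}

\section{Global identifiability and positive solutions}\label{sec:global}

We first show that the operations above introduce no finite ambiguity of their own.

\begin{prop}\label{prop:global}
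Let $(G,In,Out,V)$ be globally identifiable up to scaling. Form $M$ by removing leaks and declaring rates known, and assume that $M$ has at most one trap. Then $M$ is generically globally identifiable if and only if $\delta(M)=0$.
\end{prop}

\begin{proof}
Necessity follows from Theorem \ref{thm:dimension}. For sufficiency, consider the matrices $A\in\Theta$ that admit a nondiagonal $S$ as in Definition \ref{def:scaling}. They form a semialgebraic set with empty interior, invariant under the maps in Lemma \ref{lem:transfer}. The complement of its Zariski closure is nonempty and invariant, and it meets the dense family $\calz$. Hence, for generic $A\in\Theta_{Leak}$, every $A'$ in the fiber has the form $DAD^{-1}$ with $D=\diag(w)$ and $w=1$ on $T$. The rates of $A'$ are
$$a'_{ij}=a_{ij}\frac{w_i}{w_j},\qquad a'_{0k}=a_{0k}-\frac1{w_k}\sum_{j:\,k\to j\in E}a_{jk}(w_j-w_k).$$
So $w-\mathbf 1$ solves \eqref{eq:system}, and $\delta(M)=0$ gives $A'=A$.
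\end{proof}

For the rest of this section, $G$ is strongly connected and $In=Out=\{1\}$. The coefficient map is then
$$c:\Theta\to\rr^{2n-1},\qquad c(A)=(\chi,\chi_1),$$
where $\chi$ and $\chi_1$ are the characteristic polynomials of $A$ and $A_{V\setminus\{1\}}$. The next result needs neither genericity nor identifiable cycles.

\begin{prop}\label{prop:simplex}
Let $Leak\ne\emptyset$ and $z\in c(P_{Leak})$. For $L\subseteq V$, put $\Sigma_L=P_L\cap c^{-1}(z)$.
\begin{enumerate}
\item The sets $\Sigma_{\{k\}}$, $k\in V$, all have the same cardinality.
\item The set $\Sigma_{Leak}$ is a disjoint union of that many pieces, each parametrized by an open simplex of dimension $|Leak|-1$.
\item Each rate has the same infimum and supremum on $\Sigma_{Leak}$ as on $\bigcup_{k\in Leak}\Sigma_{\{k\}}$.
\end{enumerate}
\end{prop}

\begin{proof}
A matrix in $P_{Leak}$ has nonpositive column sums, not all zero, so its Perron root is negative. The same is then true of every $A\in\Theta^+\cap c^{-1}(z)$, and $-A^{-1}$ has positive entries. Partition $\Theta^+\cap c^{-1}(z)$ into the orbits $\{DAD^{-1}\}$, where $D=\diag(w)$ and $w$ is a positive row vector with $w_1=1$. Different vectors $w$ give different matrices, since $G$ is connected.

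The leak rates of $DAD^{-1}$ are $-(wA)_k/w_k$. Let $w^k$ be row $k$ of $-A^{-1}$, scaled to have first entry $1$. These rows are linearly independent, and $DAD^{-1}\in P_L$ if and only if $w$ lies in the open simplex with vertices $w^k$, $k\in L$. This proves (1) and (2). On the closed simplex, each rate is a ratio of linear forms in $w$ with positive denominator. Its extreme values are therefore attained at vertices, which proves (3).
\end{proof}

Thus the one-leak models of \cite{MSE} give sharp bounds on the rates of every model with more leaks. Bounds of this kind were obtained for special structures, including mammillary and catenary models, in \cite{DiStefano,VDGF,Vicini}.

To prove Theorem \ref{thm:global}, we build several solutions at once, adding one or two vertices at a time. We say that $G$ \textit{has $r$ sheets} if there are $A_1,\ldots,A_r\in\Theta^+$ with pairwise different diagonals such that $c(A_1)=\cdots=c(A_r)$ and the differential of $c$ is surjective at each $A_i$.

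\begin{lemma}\label{lem:sheets}
Let $G$ be strongly connected with $r$ sheets. Form $G'$ by adding vertices $v$ one after another, each with two edges $p(v)\to v\to q(v)$ joining it to vertices already present.
\begin{enumerate}
\item If one vertex is added, then $G'$ has $r$ sheets.
\item If two vertices are added and they do not form a $2$-cycle, then $G'$ has $2r$ sheets.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing all edges transposes the matrices and does not change $c$. We may therefore assume that $q(v)$ lies in $G$ for each new vertex $v$. There is a unique path that starts at a vertex $\bar p(v)$ of $G$, then uses only new vertices, and ends at $v$.

Write $(\chi,\chi_1)=c(A_i)$. Choose numbers $\alpha>\beta$ larger than the common Perron root of the $A_i$. Let $\Lambda=\{\alpha\}$ in case (1) and $\Lambda=\{\alpha,\beta\}$ in case (2). Extend $A=A_i$ to a matrix $A'$ on $G'$ as follows. Assign the numbers in $\Lambda$ to the new diagonal entries, in either order in case (2). Give each edge $v\to q(v)$ the rate $\epsilon_v$, and give the other new edges the rate $1$. At $\epsilon=0$ the matrix is block triangular, so the coefficient map $c'$ of $G'$ takes the value
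$$z_0=(g\chi,g\chi_1),\qquad g(s)=\prod_{a\in\Lambda}(s-a).$$
We have obtained $r$ starting matrices in case (1) and $2r$ in case (2). They have different diagonals, and all lie over $z_0$.

Let $R=(sI-A)^{-1}$. Its entries are positive at each $a\in\Lambda$, and $R_{11}=\chi_1/\chi$, so $a$ is a simple root of both polynomials in $z_0$. A pair of monic polynomials near $z_0$ has simple roots $\lambda_a$ and $\mu_a$, respectively, near each $a\in\Lambda$. As local coordinates near $z_0$, we use the coefficients of the two remaining factors, the roots $\mu_a$, and the differences $\eta_a=\lambda_a-\mu_a$. On the set $\epsilon=0$ we have $\eta=0$. On this set the other coordinates are $c(A)$ and the new diagonal entries, and they have surjective differential.

It remains to compute $\partial\eta/\partial\epsilon$ at $\epsilon=0$. Let $g_v(s)$ be the product of $s-a'_{ww}$ over the new vertices $w$ on the path from $\bar p(v)$ to $v$. Then
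$$\frac{\partial}{\partial\epsilon_v}\log\det(sI-A')=-\big((sI-A')^{-1}\big)_{v,q(v)}=-\frac{R_{\bar p(v),q(v)}}{g_v}.$$
Consequently $\partial\lambda_a/\partial\epsilon_v$ is the residue of $R_{\bar p(v),q(v)}/g_v$ at $a$. The same formula holds for $\mu_a$ with $R$ replaced by $\widetilde R$, the matrix $(sI-A_{V\setminus\{1\}})^{-1}$ bordered by a zero first row and column. The Schur complement identity $R_{ij}-\widetilde R_{ij}=R_{i1}R_{1j}/R_{11}$ now gives
\begin{equation}\label{eq:gap}
\frac{\partial\eta_a}{\partial\epsilon_v}=\Res_{s=a}\frac{f_v}{g_v},\qquad f_v=\frac{R_{\bar p(v),1}R_{1,q(v)}}{R_{11}}.
\end{equation}
Note that $f_v(a)>0$ for $a\in\Lambda$.

We claim that the vectors $\partial\eta/\partial\epsilon_v$ form a basis of $\rr^\Lambda$, and that there is one vector $h$ that has positive coordinates in this basis for every starting matrix. In case (1), formula \eqref{eq:gap} gives a positive number, and we take $h=1$. In case (2), suppose first that the new vertices are not adjacent. The two vectors are then positive multiples of $(1,0)$ and $(0,1)$, and we take $h=(1,1)$.

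Otherwise the new vertices are joined by a single edge $v\to v'$. The vector for $v$ is a positive multiple of $(1,0)$ or of $(0,1)$, according to the assignment of the diagonal entries. Since $g_{v'}=(s-\alpha)(s-\beta)$, the vector for $v'$ is
$$\frac{1}{\alpha-\beta}\big(f_{v'}(\alpha),-f_{v'}(\beta)\big)$$
for both assignments. In both cases $h=(1,-\kappa)$ has positive coordinates if $0<\kappa<f_{v'}(\beta)/f_{v'}(\alpha)$. A small $\kappa$ satisfies this for all the $A_i$, which proves the claim.

The differential of $c'$ is therefore surjective at each starting matrix. Restrict $A$ to an affine subspace through $A_i$ on which $c$ is a local diffeomorphism. Then $c'$ is a local diffeomorphism in the variables $A$, $\epsilon$, and the new diagonal entries. Let $z_\tau$ be the point with $\eta=\tau h$ whose other coordinates are those of $z_0$. For small $\tau>0$, it has a preimage near each starting matrix, with
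$$\epsilon=\tau\,(\partial\eta/\partial\epsilon)^{-1}h+O(\tau^2).$$
All entries of $\epsilon$ are positive by the claim. These preimages still have different diagonals and surjective differential, so they give the required sheets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Each of the $t$ indices is at least $3$. At least $\lceil t/2\rceil$ of them have the same parity, and for these the pairs $\{k-1,k\}$ are disjoint. None of these pairs forms a $2$-cycle. Start from the single vertex $1$, which has one sheet. Add the other vertices in order, these pairs two at a time and the rest singly. By Lemma \ref{lem:sheets}, $G$ has $r=2^{\lceil t/2\rceil}$ sheets $A_1,\ldots,A_r$.

After subtracting a common multiple of $I$, we may assume that their Perron root is negative. Since $c$ is a submersion at each $A_i$, every $z$ near $c(A_1)$ has $r$ preimages in $\Theta^+$ with different diagonals and negative Perron root. As in Proposition \ref{prop:simplex}, rescale each preimage $A$ by row $\ell$ of $-A^{-1}$. This moves it into $P_{\{\ell\}}$ and changes neither its diagonal nor its image under $c$. The lower bound follows. If $t>0$, every point of a nonempty open subset of $P_{\{\ell\}}$ shares its image with another point, so the model is not generically globally identifiable.

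If $t=0$, then
$$\frac{\chi}{\chi_1}=s-a_{11}-\cfrac{a_{12}a_{21}}{s-a_{22}-\cfrac{a_{23}a_{32}}{s-a_{33}-\cdots}}.$$
For generic $A$, the Euclidean algorithm recovers the diagonal entries and the products $a_{k-1,k}a_{k,k-1}$. These determine $A$ up to conjugation by a diagonal matrix with first entry $1$. By the uniqueness in Lemma \ref{lem:similar}, the model with all leaks is globally identifiable up to scaling. Proposition \ref{prop:global} completes the proof.
\end{proof}

\begin{ex}
The running example of \cite{MSE} has edges $1\rightleftarrows2$ and $2\to3\to1$, with the input, output, and leak in compartment $1$. Here $t=1$, and
$$\frac{\chi}{\chi_1}=s+a_{01}+a_{21}-a_{21}\frac{a_{12}(s+a_{13})+a_{32}a_{13}}{(s+a_{12}+a_{32})(s+a_{13})}.$$
The choices $(a_{12},a_{32},a_{13})=(1,1,3)$ and $(1,2,2)$ give the same input-output equation.
\end{ex}

\section{Examples}\label{sec:examples}

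Both graphs below are shown in \cite{MSE} to give identifiable cycle models.

\begin{ex}\textit{Manganese in rats.}
This model has eleven compartments, with exchange in both directions along
$$1\text{--}2,\ 1\text{--}3,\ 1\text{--}4,\ 1\text{--}6,\ 5\text{--}6,\ 1\text{--}8,\ 7\text{--}8,\ 8\text{--}9,\ 8\text{--}11,\ 10\text{--}11.$$
It has $In=\{1,10\}$, $Out=\{1\}$, and a leak from the gut, which is compartment $5$. Urinary excretion adds a leak at compartment $4$. The results of \cite{MSE} then guarantee identifiability if both $4$ and $5$ are measured.

Every path from a terminal to $\{4,5\}$ passes through $1$, so the discrepancy is $1$ by Corollary \ref{cor:paths}. A single operation is therefore enough. The nonzero solutions of \eqref{eq:system} have support $\{4,5,6\}$ and satisfy $\xi_5\neq\xi_6$. So one new input or output suffices exactly when it is placed at $4$, $5$, or $6$. The unidentifiable parameters are the two leak rates and the six exchange rates along $1$--$4$, $1$--$6$, and $5$--$6$. Knowing any one of these eight also suffices.
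\end{ex}

\begin{ex}\textit{Endosomal trafficking.}
This model has edges $1\to2\to3\to4\to1$ and $4\to5\to1$, with $In=\{1\}$ and $Out=\{1,2,3\}$. It is shown in \cite{MSE} that leaks may be placed in compartments $1$, $2$, and $3$. Every path from a terminal to $\{3,4,5\}$ contains $3$. By Corollary \ref{cor:paths}, the model with no known rates is generically locally identifiable if and only if at most one of $3$, $4$, $5$ has a leak.

Now let $Leak=\{1,2,4,5\}$. If $a_{54}$ is known, choosing the edge $3\to4$ connects both $4$ and $5$ to a terminal, so the model is identifiable. If instead $a_{43}$ is known, compartment $5$ is isolated in every selection, so the model remains unidentifiable.
\end{ex}

\section{Conclusions}

For identifiable cycle models, we have found a necessary and sufficient condition for generic local identifiability after any combination of removing leaks, fixing rates, and adding inputs or outputs. The same condition applies to models that are identifiable up to scaling on graphs that are not strongly connected, provided at most two traps are large. For inductively strongly connected graphs, we have determined exactly when the one-leak model is generically globally identifiable, and we have shown that requiring positive rates does not restore uniqueness in the other cases.

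Two problems remain open. We do not know whether Theorem \ref{thm:local} holds with three or more large traps. The condition is still necessary there, but the degree bound \eqref{eq:degree} no longer proves sufficiency. We also do not know whether the catenary graph is the only graph with $2n-2$ edges whose one-leak model, with $In=Out=\{1\}$, is generically globally identifiable. Theorem \ref{thm:global} settles this only for inductively strongly connected graphs.

\end{document}
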